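\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sJ}{\mathsf J}
\newcommand{\bc}{\mathbf c}
\newcommand{\un}{\|u\|_{\rm loc}}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The diffusion limit through the turning points\\ of a random waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze time-harmonic waves in a two-dimensional sound soft waveguide with slowly varying width and a weakly rough, random boundary. Borcea, Garnier and Wood derived a diffusion limit for the mode amplitudes between turning points, for monotone width and in the forward scattering approximation. We remove both assumptions and prove a limit theorem for the solution of the Helmholtz equation in the whole waveguide, across its turning points. It applies to every $C^2$ width profile at almost every frequency. The limit is a diffusion with singular coefficients, which needs no boundary condition for the turning modes. The reflection phases are independent and uniform, as those authors anticipated, and their formula for the mean emitted power holds. The turning points must be simple: if the roughness has positive power spectrum, a single inflection or neck at cut-off makes the waveguide opaque to all the modes.
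\end{abstract}

\section{Introduction}
Waveguides with rough walls occur in ocean acoustics, optics and mesoscopic physics. Weak roughness acts over long distances, where its effect is captured by a diffusion limit for the amplitudes of the modes. This theory is developed in \cite{KP} for random media, in \cite{ABG} for random boundaries and in \cite{GS} with backscattering. Lattice models with evanescent channels are treated in \cite{SV}. In these studies the number of propagating modes does not change along the waveguide.

When the width varies slowly, modes appear and disappear at turning points. The reflection of a single turning wave is analyzed in \cite{Kim} for layered media, and in \cite{BG} for a waveguide with weaker roughness than here. The work closest to ours is that of Borcea, Garnier and Wood \cite{BGW}, on the multimode problem with monotone width. Their Theorem 4.1 gives the limit of the forward going amplitudes between two turning points, with backscattering neglected. They describe the crossing of a turning point by a scaling argument. In their section 5.6 they anticipate, without proof, that the reflection phases are independent and uniform, and deduce a formula for the mean power.

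The difficulty is that at distance $d$ from a simple turning point, the turning mode is backscattered at a rate of order $1/d$, however smooth the roughness is. The forward scattering approximation therefore fails there, and the coefficients of the limit are not integrable. Moreover, the elimination of the evanescent modes is not uniform, and a width that is not monotone traps modes between turning points.

We overcome these difficulties for the full Helmholtz equation. Theorem \ref{thm:main} gives the limit law of the forward and backward amplitudes in the whole waveguide, when the turning points are simple. The two statements anticipated in \cite{BGW} follow. Theorem \ref{thm:opaque} shows that simplicity is the exact condition for nonzero transmission, among the profiles that it covers. This is related to the conductance dips seen at channel openings in disordered wires \cite{NM}.

Several ideas in the proofs are borrowed. We eliminate the strongly evanescent modes by a linear center manifold reduction, as in \cite{Mielke}. The averaging follows the classical method of \cite{Kh,PK}. We bound the noise near a turning point as a quadratic form, as is done for the stochastic Airy operator in \cite{RRV}, and we exclude resonances by spectral averaging, as in \cite{SW}. Localization by a scattering rate of order $1/d$ is known from \cite{DSS}.

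Section \ref{s:form} describes the model and section \ref{s:modes} reduces it to finitely many modes. The main theorem is stated in section \ref{s:limit}, where the limit is also constructed. Its consequences for the transport of power are in section \ref{s:power}. The convergence is proved in section \ref{s:proof}, and section \ref{s:sum} is a summary.

\section{Formulation of the problem}\label{s:form}
We use the geometry and scaling of \cite{BGW}, with the correlation length of the roughness as the unit of length.

\subsection{Setup}
Let $x$ be the arc length along the axis and $r$ the normal coordinate. Put $z=\ep x$ and $h=\sqrt\ep$. The mean width $D(z)$ is positive and $C^2$, and the axis has curvature $\ep\varkappa(z)$, with $\varkappa\in C^1$. On each half-line $\pm z\ge Z$ the width is constant and $\varkappa=0$. The waveguide is
\[
\Omega^\ep=\{(x,r):0<r+D(\ep x)/2<w(x)\},\qquad w=D(\ep x)(1+hf),\qquad f=\tfrac{\sigma}{2}\chi^\ep(x)\nu(x).
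\]
Here $\sigma>0$, $\nu$ is a random process, and $\chi^\ep(x)=\min\{1,(Z/\ep-|x|)_+\}$ is a continuous version of the indicator of the rough section. The Euclidean metric is $J^2dx^2+dr^2$, with $J=1-\ep r\varkappa$. The wave field solves
\begin{equation}\label{helm}
\Delta p+k^2p=F\delta_{(0,r_\star)}\ \text{ in }\Omega^\ep,\qquad p=0\ \text{ on }\partial\Omega^\ep,
\end{equation}
where $|r_\star|<D(0)/2$. In the two straight ends $p$ is bounded, and the amplitudes $a^{\rm in}$, $b^{\rm in}$ of the modes incoming from the left and from the right are prescribed. They are zero in \cite{BGW}.

\subsection{Assumptions}
Let $\mu_j=\pi j/D$, $\lambda_j=k^2-\mu_j^2$ and $\beta_j=\max(\lambda_j,0)^{1/2}$. The number of propagating modes is $N(z)=\#\{j:\lambda_j(z)>0\}$. A \emph{turning point} is a zero $z_t$ of some $\lambda_n$. It is \emph{simple} if $D'(z_t)\ne0$. We call a side of $z_t$ \emph{wide} if mode $n$ propagates there, and \emph{narrow} otherwise. The turning points divide $[-Z,Z]$ into \emph{sectors}. We assume the following.
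\begin{itemize}
\item[(H1)] The process $\nu$ is stationary and centered, with $C^1$ paths and $|\nu|+|\nu'|$ bounded by a constant. Its strong mixing coefficient decays faster than any power. The Fourier transform $\hat\cR$ of $\cR(s)=\EE[\nu(0)\nu(s)]$ satisfies $\hat\cR(0)>0$.
\item[(H2)] There are finitely many turning points, all different from $0$ and $\pm Z$. Near each of them, $D$ is strictly monotone or has a strict minimum at $z_t$.
\item[(H3)] For almost every $z\in[-Z,Z]$, we have $\sum_{j\le N(z)}q_j\beta_j(z)\neq0$ for all integer vectors $q$ with $0<\sum|q_j|\le4$.
\end{itemize}
Condition (H3) is the usual absence of resonances. If $q_l$ is the last nonzero entry of $q$, the sum is an analytic function of $D>\pi l/k$ whose derivative blows up at $\pi l/k$. So (H3) can fail at $z$ only if $kD(z)$ belongs to a fixed countable set. Thus (H3) holds if $D'\ne0$ almost everywhere in $[-Z,Z]$, and for any $D$ it holds for all but countably many $k$. By Sard's theorem, \emph{for any profile $D$ and almost every $k$, conditions (H2) and (H3) hold and all the turning points are simple.}

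The assumptions are invariant under $x\mapsto-x$, so near a turning point we may choose the orientation. We denote by $C,c$ positive deterministic constants independent of $\ep$, which is always taken small enough. A \emph{cell} is an interval of length one in $x$.

\section{Mode decomposition and coupling}\label{s:modes}
We now replace \eqref{helm} by a finite system, on each of finitely many intervals. A compact subinterval of a sector is called a \emph{regular piece}, and $[z_t-\delta,z_t+\delta]$, with $\delta$ small, is called a \emph{layer}. The same names are used for the corresponding intervals of $x$. We let $n=N$ in a regular piece. In a layer, $n$ is the index of the turning mode.

\subsection{Mode decomposition}
In the variable $y=(r+D/2)/w\in(0,1)$, define
\[
u=\sqrt w\,p,\qquad v=\sqrt w\,J^{-1}\partial_xp,\qquad e_j=\sqrt2\sin(\pi jy),
\]
where $\partial_xp$ is taken at fixed $r$. Let $u_j,v_j$ be the coefficients of $u,v$ in the basis $e_j$, and let $u^\perp=\sum_{j>n}u_je_j$. The operator $B=y\partial_y+1/2$ has the matrix
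\[
B_{jl}=\langle e_j,Be_l\rangle=\frac{2jl(-1)^{j+l}}{l^2-j^2}\quad(j\ne l),\qquad B_{jj}=0 .
\]
We remove the singularity of $p$ by changing it in a small disk around the source (appendix \ref{a:ev}). Then $\un$, the supremum over cells of the $H^1$ norm of $u$, is finite.

For $j\le N$, the right and left going amplitudes are defined by
\begin{equation}\label{ab}
u_j=\beta_j^{-1/2}\big(a_je^{i\theta_j}+b_je^{-i\theta_j}\big),\qquad
v_j=i\beta_j^{1/2}\big(a_je^{i\theta_j}-b_je^{-i\theta_j}\big),
\end{equation}
with $\theta_j(x)=\int_0^x\beta_j(\ep x')dx'$. The sign of $b_j$ is opposite to that in \cite{BGW}. We write $a^\ep(z)$, $b^\ep(z)$ for the vectors of amplitudes of $p$ at $x=z/\ep$. The source enters through the vector $s$ with entries
\[
s_j=\frac{F\,e_j(r_\star/D(0)+1/2)}{2i\sqrt{D(0)\beta_j(0)}},\qquad j\le N(0).
\]

\subsection{Closed system for the propagating and turning modes}
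The next lemma is proved in appendix \ref{a:ev}. Let $\ell=\ep^{-9/10}$ and $\sJ=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$.

\begin{lemma}\label{l:red}
Let $I$ be a regular piece or a layer, and $I^+$ its $\ell$-neighborhood in $x$. There are $g>0$ and a system with real coefficients
\begin{equation}\label{sys}
Y'=AY,\qquad A=A_0+hA_1+\ep A_2,\qquad Y\in\mathbb C^{2n},
\end{equation}
which depends only on $\nu$ in $I^+$, conserves the Wronskian $Y^\top\sJ\tilde Y$ of two solutions, and has these properties.
\begin{enumerate}
\item On $I^+$, the matrix $A_0+hA_1$ is that of the equations
\[
u_j'=v_j+hf'\sum_{l\le n}B_{jl}u_l,\qquad v_j'=-\lambda_ju_j+hf'\sum_{l\le n}B_{jl}v_l-2hf\mu_j^2u_j .
\]
The function $m=1+|A_2|$ has bounded $L^2$ norm on cells. The propagator from $x'$ to $x$ is bounded by $Ce^{g|x-x'|/4}$.
\item For any interval $I'$ there is a real system $\tilde A$, with the same conservation law and propagator bound, that depends only on $\nu$ in $I'$. On cells at distance $d$ from the complement of $I'$, we have $\|A-\tilde A\|_{L^2}\le Ce^{-3gd/4}$.
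\item If $p$ solves \eqref{helm} and $0\notin I^+$, there is a solution $Y$ of \eqref{sys} such that, for $x$ within distance one of $I$,
\[
|(u_j,v_j)_{j\le n}-Y|\le C\ep|Y|+e^{-c\ell}\un,\qquad
\|u^\perp\|_{H^1(\text{cell at }x)}\le Ch|Y|+e^{-c\ell}\un .
\]
\item If $0$ is interior to a regular piece $I$, the same holds for $\pm x\ge0$ with two solutions $Y_\pm$ and an additional error $C|F|e^{-g|x|}$. At $x=0$ the amplitudes of $Y_+-Y_-$ are $(a,b)=(s,-s)+O(h|F|)$.
\end{enumerate}
For layers, the constants in statements 1 and 2 do not depend on $\delta$.
\end{lemma}

\subsection{The scattering matrix}
Where $\lambda_n>0$, the amplitudes \eqref{ab} of a solution of \eqref{sys} satisfy
\begin{equation}\label{amp}
\begin{pmatrix}a\\b\end{pmatrix}'=i\begin{pmatrix}H^+&H^-\\-\overline{H^-}&-\overline{H^+}\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix},
\end{equation}
with $H^+$ Hermitian and $H^-$ symmetric. Substitution gives $H=H_1+H_2$, where
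\begin{equation}\label{H1}
H^\pm_{1,jl}=\frac{h}{2\sqrt{\beta_j\beta_l}}\Big[2f\mu_j^2\delta_{jl}-if'B_{jl}(\beta_j\pm\beta_l)\Big]e^{-i(\theta_j\mp\theta_l)} .
\end{equation}
The part $H_2$ consists of the contribution of $\ep A_2$, which is $O(\ep m/\beta_n)$, and of the terms
\begin{equation}\label{wkb}
-i\,\frac{\partial_x\beta_j}{2\beta_j}\,e^{-2i\theta_j}\quad\text{in }H^-_{jj}.
\end{equation}

The flux $|a|^2-|b|^2$ is conserved. The scattering matrix of an interval $[x_0,x]$,
\[
\begin{pmatrix}b(x_0)\\a(x)\end{pmatrix}=S\begin{pmatrix}a(x_0)\\b(x)\end{pmatrix},\qquad
S=\begin{pmatrix}\tilde R&T^\top\\T&R\end{pmatrix},
\]
is therefore unitary, and it is symmetric by conservation of the Wronskian. It is also defined for a layer. At a narrow end we use \eqref{ab} for $j=n$ with $|\lambda_n|^{1/2}$ in place of $\beta_n$, and call this the \emph{auxiliary channel}. Differentiating in $x$ gives the Riccati equations
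\begin{equation}\label{ric}
\begin{gathered}
\tilde R'=iT^\top\overline{H^-}T,\qquad T'=i\big(H^++R\overline{H^-}\big)T,\\
R'=i\big(H^-+H^+R+R\overline{H^+}+R\overline{H^-}R\big).
\end{gathered}
\end{equation}
We abbreviate them as $S'=\cX_H(S)$, and regard $\cX_H$ also as a first order differential operator.

\section{The asymptotic limit}\label{s:limit}
We first define the limit in each sector, then state the main theorem, and finally join the sectors.

\subsection{The coupled mode diffusion process}
For $j,l\le N(z)$, let
\begin{equation}\label{G}
G^\pm_{jl}=\frac{\sigma^2\mu_j^2\mu_l^2}{4\beta_j\beta_l}\,\hat\cR(\beta_j\mp\beta_l),\qquad
\Gamma_j=\frac12\sum_{l\le N}\big(G^+_{jl}+G^-_{jl}\big),
\end{equation}
\begin{equation}\label{kappa}
\kappa_j=-\frac{\sigma^2\mu_j^2}{8\pi\beta_j}\ {\rm p.v.}\!\int_{\mathbb R}\hat\cR(\xi-\beta_j)\,D\gamma\cot(D\gamma)\,d\xi,\qquad\gamma^2=k^2-\xi^2 .
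\end{equation}
Let $W^+$ be a Hermitian and $W^-$ a symmetric matrix process. The entries $W^+_{jl}$, $j<l$, and $W^-_{jl}$, $j\le l$, are independent circular complex Gaussian martingales with $\EE|dW^\pm_{jl}|^2=G^\pm_{jl}dz$. The remaining entries are
\[
dW^+_{jj}=\sqrt{G^+_{jj}}\,dW_0+\kappa_j\,dz,
\]
with one further independent real Brownian motion $W_0$. The limit equation is the Stratonovich equation
\begin{equation}\label{sde}
d\begin{pmatrix}a\\b\end{pmatrix}=i\begin{pmatrix}dW^+&dW^-\\-d\overline{W^-}&-d\overline{W^+}\end{pmatrix}\circ\begin{pmatrix}a\\b\end{pmatrix}.
\end{equation}
A solution means the propagator of \eqref{sde} applied to a random vector, which need not be adapted. If $W^-$ is deleted, the powers $|b_j|^2$ form the diffusion found in \cite{BGW}.

Near a simple turning point,
\begin{equation}\label{sing}
G^-_{nn}\asymp|z-z_t|^{-1}\ \text{ on the wide side},\qquad
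\Gamma_j+|\kappa_j|\le C|z-z_t|^{-1/2}\ \text{ for }j<n .
\end{equation}
For $\kappa_j$, note that the only singular part of \eqref{kappa} comes from the pole term $(\xi^2-\lambda_n)^{-1}$. Its Fourier transform is $O(|\lambda_n|^{-1/2})$, and $\cR$ is integrable.

\subsection{The limit in the whole waveguide}
Suppose that the turning points are simple. Choose any coefficients $r_t$ with $|r_t|\le1$. They may depend on $\delta$ and may be random, but independent of $W$. The \emph{truncated problem} consists of:
\begin{itemize}
\item equation \eqref{sde} outside the layers, with the jump $(s,-s)$ at $z=0$;
\item the conditions $a(-Z)=a^{\rm in}$ and $b(Z)=b^{\rm in}$;
\item for each layer, equality of the amplitudes with $j<n$ at its two ends, and reflection of mode $n$ at its wide end with coefficient $r_t$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3) and that all the turning points are simple. Let $\mathcal K$ be a compact subset of $[-Z,Z]$ that contains neither $0$ nor a turning point.
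\begin{enumerate}
\item The truncated problem has almost surely a unique solution. As $\delta\to0$, it converges in probability, uniformly on $\mathcal K$, to a limit $(a,b)$ that does not depend on the $r_t$.
\item With probability tending to one as $\ep\to0$, problem \eqref{helm} has a unique solution. Its amplitudes $(a^\ep,b^\ep)$ converge in distribution to $(a,b)$, in the uniform topology on $\mathcal K$.
\end{enumerate}
\end{theorem}

The limit is the same for total reflection, $|r_t|=1$, and for total absorption, $r_t=0$. This is because backscattering turns the mode around before it arrives at $z_t$. We prove statement 1 next and statement 2 in section \ref{s:proof}.

\subsection{Construction of the limit}
The scattering matrix of \eqref{sde} solves $dS=\circ\,\cX_{dW}(S)$. In It\^o form its martingale part is given by \eqref{ric}, and its drift is
\begin{equation}\label{ito}
\begin{gathered}
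0\ \text{ for }\tilde R,\qquad(i\kappa_j-\Gamma_j)T_{jl}\ \text{ for }T_{jl},\\
\Big(i\kappa_j+i\kappa_l-\Gamma_j-\Gamma_l-\sqrt{G^+_{jj}G^+_{ll}}-1_{j\ne l}G^+_{jl}\Big)R_{jl}\ \text{ for }R_{jl}.
\end{gathered}
\end{equation}
For a constant diagonal unitary $U$, the law of $W$ is invariant under $(W^+,W^-)\mapsto(UW^+U^*,UW^-U)$. Hence
\begin{equation}\label{rot}
(\tilde R,T,R)\ \text{ has the same law as }\ (U^*\tilde RU^*,\,UTU^*,\,URU).
\end{equation}
We use this as follows. Let $R,R'$ be independent $n\times n$ contractions, with $R$ distributed as $e^{i\phi}R$ for every $\phi$. Factoring $\det(I-e^{i\phi}RR')$ over the eigenvalues of $RR'$ gives
\begin{equation}\label{nonres}
\mathbb P\big(|\det(I-RR')|<\eta^n\big)\le Cn\eta\qquad\text{for }\eta>0 .
\end{equation}

A \emph{chain} is a finite partition of an interval into pieces, each with a contraction that maps its incoming amplitudes to its outgoing ones. These relations form a square linear system for the amplitudes at the cut points, given the incoming ones at the two ends. If the system is invertible, the chain has a scattering matrix. This is a contraction, because the flux does not increase from left to right.

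\begin{lemma}\label{l:solv}
Suppose that every interior cut point of a chain is an end of a regular piece that carries \eqref{sde}. Suppose also that the other matrices are independent of the increments of $W$ on these pieces. Then the system is almost surely invertible.
\end{lemma}
\begin{proof}
On the regular pieces, replace $dW_0$ by $dW_0+\zeta dz$ in the equations for both $a$ and $b$, with $\zeta\in\mathbb C$. Written with propagators, the system has a determinant $\Delta(\zeta)$ that is entire. On a regular piece,
\[
d(|a|^2-|b|^2)=-2\Im\zeta\sum_j\sqrt{G^+_{jj}}\,(|a_j|^2+|b_j|^2)\,dz .
\]
A homogeneous solution has flux $\le0$ at the left end and $\ge0$ at the right end. If $\Im\zeta>0$, it must vanish on every regular piece, and so at every cut point. Thus $\Delta$ has at most countably many zeros. By Fubini's theorem there is a real $\zeta$ with $\Delta(\zeta)\ne0$ almost surely. By the Cameron--Martin theorem, $\Delta(\zeta)$ and $\Delta(0)$ have equivalent laws.
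\end{proof}

\begin{lemma}\label{l:junc}
Let $z_t$ be simple and $\delta_0$ small. Give the layer of half-width $\delta<\delta_0$ a symmetric contraction independent of $W$, whose entries $T_{jj}$, $j<n$, tend to $1$ in probability as $\delta\to0$. Use \eqref{sde} in the rest of $[z_t-\delta_0,z_t+\delta_0]$. The scattering matrix of this chain converges in probability to a unitary matrix $S_t^{\delta_0}$, which depends only on the increments of $W$ in this interval.
\end{lemma}
\begin{proof}
Let the wide side be on the left. Let $S(z)$ be the matrix of $[z_t-\delta_0,z]$, and obtain $\hat S(z)$ by deleting its last row and column, those of mode $n$ at the right end. By \eqref{sing} and \eqref{ito}, the entries of $\hat S$ are bounded and have integrable drift. As $z\uparrow z_t$ they converge almost surely, and have finite quadratic variation.

For $i<2n$, the part of $dS_{ii}$ driven by $W^-_{nn}$ is $\sqrt{-1}\,S_{i,2n}^2\,d\overline{W^-_{nn}}$. So $\int^{z_t}G^-_{nn}|S_{i,2n}|^4dz<\infty$. Now $|S_{i,2n}|^2=1-\sum_{l<2n}|S_{il}|^2$ converges, and $G^-_{nn}$ is not integrable. Therefore $S_{i,2n}\to0$, and $\hat S(z_t-)$ is unitary.

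Since the matrix of the layer is a contraction, its reflection block on the wide side is ${\rm diag}(0,\dots,0,r)+o(1)$, for some $r$ independent of $W$. Its other blocks transmit the first $n-1$ modes unchanged, up to $o(1)$. To compose it with $S(z_t-\delta)$ we invert $I-{\rm diag}(0,\dots,0,R_{nn}r)+o(1)$. The inverse is bounded in probability by \eqref{rot} and \eqref{nonres}. Hence the composite matrix converges to $\hat S(z_t-)$.

On the narrow side the coefficients of \eqref{sde} are integrable, so the propagator converges and is invertible. Its reflection blocks have norm less than one, and composition with it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, statement 1]
Lemma \ref{l:solv} gives solvability. Choose $\delta_0$ so that the intervals $[z_t-\delta_0,z_t+\delta_0]$ avoid $\mathcal K$. By Lemma \ref{l:junc}, the truncated problem converges to the chain with matrices $S_t^{\delta_0}$ on these intervals and \eqref{sde} elsewhere. This chain is invertible by Lemma \ref{l:solv}, so the solutions converge.
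\end{proof}

\section{Transport and reflection of power in the waveguide}\label{s:power}
In the first two subsections we work under the assumptions of Theorem \ref{thm:main}. In the third we allow turning points that are not simple.

\subsection{The mean transmitted field and the reflection phases}
Let $T$ be the limit transmission matrix of an interval $I$ whose ends are not turning points. If mode $j$ propagates throughout $I$, then
\begin{equation}\label{meanT}
\EE\,T_{jj}=\exp\int_I(i\kappa_j-\Gamma_j)\,dz\ne0 .
\end{equation}
Indeed, take $r_t=0$ in the truncated problem. Crossing a layer then deletes a row and a column of $S$, or appends a zero row and column. Between the layers $\EE T_{jj}$ solves the linear equation given by \eqref{ito}. We let $\delta\to0$, using \eqref{sing} and bounded convergence. The same choice of $r_t$ shows that \eqref{rot} holds for such intervals.

\begin{corollary}\label{c:phase}
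Let $S^{\rm id}(\vartheta)$ be the matrix that transmits the first $n-1$ modes unchanged and reflects mode $n$ with coefficient $e^{i\vartheta}$. For each small $\delta$ there are independent phases $\vartheta_t$, uniform on $[0,2\pi)$, such that
\[
\EE\,\|S_t^\delta-S^{\rm id}(\vartheta_t)\|^2\le C\sqrt\delta .
\]
\end{corollary}
\begin{proof}
By \eqref{sing} and \eqref{meanT}, $\EE(1-\Re T_{jj})\le C\sqrt\delta$ for $j<n$. Since $S_t^\delta$ is unitary and symmetric, the bound follows, with $\vartheta_t$ the argument of the reflection coefficient of mode $n$. If that coefficient is zero, draw $\vartheta_t$ uniformly. The phases are uniform by \eqref{rot}, and independent because the layers are disjoint.
\end{proof}

\subsection{The net power transmitted to the right}
The following identity is the one anticipated in \cite[section 5.6]{BGW}. It holds with backscattering of any strength.

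\begin{corollary}
If $D$ is monotone and $a^{\rm in}=b^{\rm in}=0$, then $\EE|a(Z)|^2=2|s|^2-\EE|b(-Z)|^2$.
\end{corollary}
\begin{proof}
Let $D$ be nondecreasing, and let $R_-,R_+$ be the reflection matrices of $[-Z,0]$ and $[0,Z]$ seen from the source. We claim that $\|R_+\|<1$. Otherwise there is a nonzero solution on $[0,Z]$ with $b(Z)=0$ and zero flux, so it vanishes in the last sector. By Corollary \ref{c:phase}, almost surely the transmission block of $S_t^\delta$ from the narrow to the wide side is injective for some $\delta$. So the solution vanishes in the preceding sector, and by induction everywhere. This proves the claim.

Flux conservation and the jump conditions give
\[
|a(Z)|^2+|b(-Z)|^2=2|s|^2+2\Re\,s^*\big(a(0-)+b(0+)\big),
\]
where $a(0-)=(I-R_-R_+)^{-1}R_-(I+R_+)s$, and similarly for $b(0+)$. The matrices $R_\pm$ are independent, and their laws are invariant under multiplication by $e^{i\phi_\pm}$. The Neumann series shows that $a(0-)$ and $b(0+)$ average to zero over $\phi_\pm$. The left hand side is nonnegative, so Tonelli's theorem concludes the proof.
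\end{proof}

\subsection{Turning points that are not simple}
Let $T^\ep$ be the matrix that maps $a^{\rm in}$ to $a^\ep(Z)$ when $F=0$ and $b^{\rm in}=0$.

\begin{theorem}\label{thm:opaque}
Assume (H1)--(H3), that $\hat\cR>0$, and that $N\ge1$ in every sector. Then $T^\ep\to0$ in probability if and only if $D'(z_t)=0$ at some turning point.
\end{theorem}
\begin{proof}
If all the turning points are simple, $T^\ep$ has a nonzero limit by Theorem \ref{thm:main} and \eqref{meanT}. Suppose that $D'(z_t)=0$. By symmetry of the scattering matrix of a chain, we may take a wide side on the left. Since $D\in C^2$, we have $\beta_n\le C|z-z_t|$, so
\[
\Lambda(z)=\int_{z_t-\delta_0}^z\frac{dz'}{\beta_n(z')}\longrightarrow\infty\qquad\text{as }z\uparrow z_t .
\]
On this interval $G^-_{nn}\asymp\beta_n^{-2}$, while $G^\pm_{nj}\asymp\beta_n^{-1}$ and $\Gamma_j\le C/\beta_n$ for $j<n$.

Let $S(z)$ be the limit matrix of $[z_t-\delta_0,z]$. Put $\tau_j=\sum_l|T_{jl}|^2$ and $\rho=\sum_{j<n}|R_{nj}|^2$. The block $\tilde R$ is a martingale, and $\sum_j\tau_j=n-\|\tilde R\|_{\rm HS}^2$. So $\EE\sum_j\tau_j$ is nonincreasing. Keeping only the contribution of $W^-_{nn}$ to the quadratic variations of $\tilde R$ and of $R_{jj}$, $j<n$, we get
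\begin{equation}\label{qv}
\EE\int_{z_t-\delta_0}^zG^-_{nn}\tau_n^2\le n,\qquad\EE\int_{z_t-\delta_0}^zG^-_{nn}\rho^2\le C(1+\Lambda(z)).
\end{equation}
It\^o's formula and the identity $1-|R_{nn}|^2=\tau_n+\rho$ give
\[
\frac d{dz}\EE\tau_n\ge\EE\Big[\frac c{\beta_n}\sum_{j\le n}\tau_j-\frac C{\beta_n}\tau_n-G^-_{nn}(\tau_n+\rho)\tau_n\Big].
\]
We integrate, and bound the negative terms with \eqref{qv} and the Cauchy--Schwarz inequality. The result is $\Lambda(z)\,\EE\sum_j\tau_j(z)\le C(1+\Lambda(z))^{1/2}$. Hence $T(z)\to0$ in probability.

Now apply Proposition \ref{p:chain} below. In the limit chain, let $R_-$ and $R_+$ be the reflection matrices of the parts to the left and to the right of $[z_t-\delta_0,z_t-\delta]$. They exist by Lemma \ref{l:solv}, and are independent of $S=S(z_t-\delta)$. By \eqref{nonres}, the norms of $(I-R_-\tilde R)^{-1}$ and $(I-RR_+)^{-1}$ are at most some $\Theta$ that is bounded in probability, uniformly in $\delta$ and in the subsequence. The right going amplitudes $a_1,a_2$ at the two ends of this interval satisfy
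\[
|a_1|\le\Theta\big(|a^{\rm in}|+\|T\||a_2|\big),\qquad|a_2|\le\Theta\|T\||a_1| .
\]
Since $|a(Z)|\le|a_2|$, the theorem follows on letting $\delta\to0$.
\end{proof}

\section{Diffusion approximation theorem}\label{s:proof}
We prove statement 2 of Theorem \ref{thm:main} from the next proposition. The lemmas that it uses are established afterwards.

\begin{proposition}\label{p:chain}
Assume (H1)--(H3) and fix a small $\delta$. Problem \eqref{helm} is uniquely solvable with probability tending to one. Every sequence $\ep\to0$ has a subsequence along which $(a^\ep,b^\ep)$ converges in distribution, locally uniformly outside the open layers and $z=0$, to the solution of a chain with the jump $(s,-s)$ at $0$. Its regular pieces carry \eqref{sde}, and its layers carry symmetric contractions independent of $W$. At a simple turning point, their entries $T_{jj}$, $j<n$, tend to $1$ in probability as $\delta\to0$, uniformly in the subsequence.
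\end{proposition}
\begin{proof}
Cut $[-Z,Z]$ at $0$ and at $z_t\pm\delta$. Give each piece the scattering matrix of \eqref{sys}, with the auxiliary channel deleted. Let $p$ be any solution of \eqref{helm}. Let $X^\ep$ collect its amplitudes at the cut points, where at $0\pm$ we take those of $Y_\pm$. Put $\cN=|X^\ep|+|F|$.

At the narrow end of a layer, apply Lemma \ref{l:red} to the adjacent regular piece, in which mode $n$ is part of $u^\perp$. On the adjacent cell, $u_n$ and $v_n$ have $L^2$ norm $O(h\cN+e^{-c\ell}\un)$. So do their derivatives, by \eqref{exact}. The auxiliary amplitudes therefore obey the same bound.

Lemma \ref{l:red} and Lemma \ref{l:growth} now bound $u$ on every piece. In the straight ends, $u$ is bounded by its norm on the last cell, by separation of variables. Thus
\[
\un\le e^{C\ep^{-4/5}}\big(\cN+e^{-c\ell}\un\big).
\]
Since $\ell=\ep^{-9/10}$, all the terms $e^{-c\ell}\un$ are at most $\ep\cN$. It follows that $X^\ep$ solves the equations of the chain with an error $O(h\cN)$.

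By Lemma \ref{l:reg}, the propagators of the regular pieces converge. The matrices of the layers lie in a compact set, so they converge jointly with these along a subsequence. To see that the limits are independent, shorten each regular piece by $3\ell$ at both ends. This has no effect in the limit, by tightness. By statement 2 of Lemma \ref{l:red} and Gronwall's inequality, the propagator of the shortened piece is a function of $\nu$ within distance $\ell$ of it, up to an error $e^{C\ep^{-1/2}-c\ell}$. The matrix of a layer also depends only on $\nu$ within distance $\ell$. These sets are at distance $\ell$ from each other, and mixing gives independence.

The limit chain is invertible by Lemma \ref{l:solv}. So the inverse of the system at finite $\ep$ is bounded in probability, and the error $O(h\cN)$ can be absorbed. For zero data we get $\cN=0$ and $p=0$, with probability tending to one. Existence follows from the Fredholm alternative. For general data $X^\ep$ converges jointly with the propagators, which gives the convergence inside the regular pieces. The last statement is Lemma \ref{l:layer}.
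\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, statement 2]
The contractions in Proposition \ref{p:chain} satisfy the hypothesis of Lemma \ref{l:junc}. As in the proof of statement 1, the solutions of these chains converge to $(a,b)$ as $\delta\to0$, for any choice of subsequences. So, for a bounded Lipschitz functional $\Psi$, the number $\limsup_{\ep\to0}|\EE\Psi(a^\ep,b^\ep)-\EE\Psi(a,b)|$ is bounded by a quantity that tends to zero with $\delta$.
\end{proof}

\subsection{Propagation between turning points}
Let $S(x)$ be the scattering matrix of \eqref{sys} from the left end of a piece to $x$. Put $L=\ep^{-1/20}$ and $\eta=h/\beta_n(\ep x)$. We consider two situations. Either the piece is regular and $x$ is at least $2L$ from its left end, or it is the layer of a simple turning point and $x$ is on the wide side, at least $\ep^{-1/3}$ to the right of that point. In both, $ch\le\eta\le C\ep^{1/6}$. On $[x-2L,x]$ we have $|H_1|\le C\eta$, and $H_2$ is $O(\eta^2)$ in $L^2$ on cells.

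\begin{lemma}\label{l:exp}
Let $\varphi$ be a polynomial in the entries of $S$ and their conjugates. Its coefficients may be polynomials in the matrices $S(x_i)$ and their conjugates, for fixed $x_i\le x-2L$. Then
\begin{equation}\label{expand}
\frac d{dx}\EE\varphi(S(x))=\EE\big[(\mathcal Q_x+\cX_{H_2(x)})\varphi(S(x))\big]+O(L^2\eta^3),\qquad
\mathcal Q_x=\int_0^{2L}\EE\big[\cX_{H_1(x-s)}\cX_{H_1(x)}\big]ds .
\end{equation}
The deterministic operator $\mathcal Q_x$ has coefficients $O(\eta^2)$. After integration over a cell, $H_2$ may be replaced by $\EE H_2$.
\end{lemma}
\begin{proof}
We first show that $S(x)$ is a function of $\nu$ on $(-\infty,x+L/2]$, up to $O(e^{-cL})$. Take $\tilde A$ from statement 2 of Lemma \ref{l:red} for this half-line. Let the columns of $\Psi$ and $\tilde\Psi$ be the scattering solutions of the two systems. Integrating the derivative of their Wronskian gives
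\[
2i(\tilde S-S)=\int^x\Psi^\top\sJ(\tilde A-A)\tilde\Psi\,dx' .
\]
By unitarity at $x$, both $\Psi(x')$ and $\tilde\Psi(x')$ are bounded by $C\ep^{-1/6}e^{g(x-x')/4}$. The claim follows from the decay rate $3g/4$ of $\tilde A-A$.

Put $x_0=x-2L$. Since $|S(x')-S(x_0)|\le CL\eta$ on $[x_0,x]$,
\[
\cX_{H_1(x)}\varphi(S(x))=\cX_{H_1(x)}\varphi(S(x_0))+\int_0^{2L}\cX_{H_1(x-s)}\cX_{H_1(x)}\varphi(S(x_0))\,ds+O(L^2\eta^3).
\]
We take expectations and use mixing, with errors smaller than any power of $\ep$. The first term has negligible mean, because $H_1$ is centered. In the integral, for $s\le L$ the two factors $H_1$ decouple from $S(x_0)$. For $s>L$ the factor $H_1(x)$ decouples from the rest, so the integrand and its factorized form are both negligible. Replacing $S(x_0)$ by $S(x)$ costs $O(L\eta^3)$. The same freezing and decoupling apply to the integral of $H_2$ over a cell, by statement 2 of Lemma \ref{l:red}.
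\end{proof}

\begin{lemma}\label{l:reg}
On a regular piece, the propagator of \eqref{amp} converges in distribution, as a continuous process in $z$, to that of \eqref{sde}.
\end{lemma}
\begin{proof}
The propagator is a continuous function of $S$ where $T$ is invertible, which is always the case for the limit. So it suffices to treat $S$.

Let $d=\ep(x-x_1)$. Apply \eqref{expand} to $|S-S(x_1)|^2$ and then to its square, using the Hilbert--Schmidt norm. This gives $\EE|S(x)-S(x_1)|^2\le C(d+\ep L^2)$ and then
\begin{equation}\label{tight}
\EE|S(x)-S(x_1)|^4\le C\big(d^2+\ep^{2/5}d+\ep^2L^4\big)\le Cd^{5/3}\qquad\text{for }d\ge\ep^{3/5}.
\end{equation}
For smaller $d$ the increment is $O(\ep^{1/10})$ surely. Kolmogorov's criterion, applied to the interpolation with step $\ep^{3/5}$, gives tightness.

To identify the limit, we need the weak limit in $z$ of the coefficients of $\ep^{-1}(\mathcal Q_x+\cX_{\EE H_2})$. The expectations that multiply them in \eqref{expand} are asymptotically equicontinuous, by tightness. By \eqref{H1}, \eqref{wkb} and appendix \ref{a:drift}, each coefficient is, up to terms with weak limit zero, a sum of continuous functions of $z$ times phases $\exp(i\sum q_j\theta_j)$, with $\sum|q_j|\le4$. By (H3) and the Riemann--Lebesgue lemma, only $q=0$ survives.

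In $\mathcal Q_x$, this pairs an entry of $H_1$ with its conjugate, or two diagonal entries of $H_1^+$. The non-oscillating factor of $H^\pm_{1,jl}/h$ has, at the frequency $\beta_j\mp\beta_l$, the power spectral density
\[
\frac{\sigma^2}{16\beta_j\beta_l}\big(2\mu_j^2\delta_{jl}+B_{jl}(\beta_j^2-\beta_l^2)\big)^2\hat\cR(\beta_j\mp\beta_l)=G^\pm_{jl}.
\]
The entries $H^+_{1,jj}=hf\mu_j^2/\beta_j$ are multiples of a single process. So the symmetric part of $\mathcal Q_x$ yields the Stratonovich noise of \eqref{sde}.

The commutators in $\mathcal Q_x$, and the term $\cX_{\EE H_2}$, are vector fields of the form $\cX_H$. Only a real diagonal $H^+$ has zero phase, and appendix \ref{a:drift} shows that it equals ${\rm diag}(\kappa_j)$. Thus every limit point solves the martingale problem of $dS=\circ\,\cX_{dW}(S)$. This problem is well posed, because the vector fields are smooth on a compact set of matrices.
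\end{proof}

\subsection{Vicinity of turning points}
We move the turning point to $x=0$, so that the layer is $[x_-,x_+]$, with $x_\pm=\pm\delta/\ep$, and we put a wide side on the right. The vector $\bc$ denotes the amplitudes $(a_j,b_j)_{j<n}$. Since $|Y|$ varies by a bounded factor on a cell, the function $m$ can be dropped from the integral estimates below. The first lemma is deterministic and does not require simplicity.

\begin{lemma}\label{l:growth}
On any piece, a solution of \eqref{sys} satisfies $\sup|Y|\le e^{C\ep^{-4/5}}\max|Y|$, where the maximum is over the two ends.
\end{lemma}
\begin{proof}
Let $\tau=\ep^{1/5}$. Where $\lambda_n\ge-\tau^2$, the energy $\sum_j\big(|v_j|^2+(\lambda_j+2\tau^2)|u_j|^2\big)$ has logarithmic derivative $O(\tau+h/\tau+\ep m/\tau^2)$. This gives the bound on that set, starting from the right end.

By (H2), what remains is at most an interval $[x_-,x_1]$, on which $\gamma=\sqrt{-\lambda_n}\ge\tau$. There $w_\pm=v_n\pm\gamma u_n$ satisfy
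\[
w_\pm'=\pm\gamma w_\pm+O(hm|Y|),\qquad\bc'=O(hm|Y|),\qquad|Y|\le C\tau^{-1}(|w_+|+|w_-|+|\bc|).
\]
Let $\cM=\sup e^{-\tau(x_1-x)/2}(|w_+|+|w_-|+|\bc|)$. Integrate $w_+$ and $\bc$ leftward from $x_1$, and $w_-$ rightward from $x_-$. We get $\cM\le C(|Y(x_-)|+|Y(x_1)|)+Ch\tau^{-2}\cM$. Since $h\tau^{-2}\to0$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:layer}
At a simple turning point, $\displaystyle\lim_{\delta\to0}\limsup_{\ep\to0}\EE\big(1-\Re T_{jj}(x_+)\big)=0$ for every $j<n$.
\end{lemma}
\begin{proof}
Fix $K\ge1$ and put $x_K=K\ep^{-1/3}$. In this proof $C$ is independent of $K$ and $\delta$. We treat $[x_K,x_+]$ by averaging, and $I=[x_-,x_K]$ by energy estimates.

\smallskip\noindent\emph{Step 1: the wide side.}
For $x\ge x_K$ we have $\beta:=\beta_n\asymp\sqrt{\ep x}$ and $\beta^3\ge c\ep$. Apply \eqref{expand} to $T_{jj}$. The $(n,n)$ entries of $H_1$ are $H^+_{1,nn}=\varrho:=hf\mu_n^2/\beta$ and $H^-_{1,nn}=\varrho e^{-2i\theta_n}$. All other entries are $O(h\beta^{-1/2})$, so the terms of $\mathcal Q_x$ that contain one of them are $O(\ep\beta^{-3/2})$. By \eqref{ric}, the $(n,n)$ entries alone contribute
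\[
-2\varrho(x)\varrho(x-s)\,e^{2i\theta_n(x)}\big(1+R_{nn}e^{2i\theta_n(x-s)}\big)R_{jn}T_{nj}
\]
to $\cX_{H_1(x-s)}\cX_{H_1(x)}T_{jj}$. Both terms oscillate, and so does the contribution $-(\partial_x\beta/2\beta)e^{2i\theta_n}R_{jn}T_{nj}$ of \eqref{wkb}. We replace $\theta_n(x-s)$ and $\beta(x-s)$ by their values at $x$, and $\mu_n,\partial_z\lambda_n$ by their values at the turning point. This costs $O(\ep/\beta)$. Thus, with constants $c_1,c_2$,
\[
\frac d{dx}\EE T_{jj}=\frac\ep{\beta^2}\sum_{l=1}^2c_le^{2il\theta_n}\EE\psi_l+O\big(\ep\beta^{-3/2}\EE m+L^2\eta^3\big),\qquad\psi_l=R_{nn}^{l-1}R_{jn}T_{nj}.
\]
The integral of the error is $O(\delta^{1/4}+L^2\ep^{1/6})$. By \eqref{expand} again, $\frac d{dx}\EE\psi_l=O(\ep\beta^{-2}\EE m)$. Integration by parts, with $\theta_n'=\beta$, bounds the integral of the sum by $C\ep\beta^{-3}|_{x_K}+C\int_{x_K}^{x_+}\ep^2\beta^{-5}dx\le CK^{-3/2}$. Hence
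\begin{equation}\label{wide}
\limsup_{\ep\to0}|\EE T_{jj}(x_+)-\EE T_{jj}(x_K)|\le C(K^{-3/2}+\delta^{1/4}).
\end{equation}

\smallskip\noindent\emph{Step 2: bounds on the noise.}
On $I$ the system has the form
\begin{equation}\label{near}
\begin{aligned}
u_n'&=v_n+O(h|\bc|+\ep m|Y|),\\
v_n'&=-\lambda_nu_n+h\xi_0u_n+h\xi_1\bc+O(\ep m|Y|),\\
\bc'&=h\xi_2\bc+h\xi_3u_n+O(h|v_n|+\ep m|Y|).
\end{aligned}
\end{equation}
Each entry of $\xi_0,\dots,\xi_3$ is a combination of $f$ and $f'$ with bounded deterministic coefficients. Put
\[
\omega(x)=(\ep|x|+\ep^{2/3})^{1/2},\qquad\|\phi\|_*^2=\int_I\big(|\phi'|^2+\omega^2|\phi|^2\big)dx .
\]
Then $|\omega'|\le\omega^2/2$ and $\sup_I\omega|\phi|^2\le C\|\phi\|_*^2$.

For each entry $\xi$, solve $P'=\xi-\omega P$ with $P(x_-)=0$, and write $P_0$ for the solution with $\xi=\xi_0$. The fourth moment inequality for bounded mixing processes states that $\EE|\int\phi\xi|^4\le C\|\phi\|_\infty^2\|\phi\|_1^2$ for deterministic $\phi$. With Kolmogorov's chaining argument it gives $\EE\sup|P|^4\le C\omega^{-2}$ on each block of length $1/\omega$. Summing over blocks, we obtain
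\[
\EE\,h^2\!\int_I|P|^2\le C\sqrt\delta,\qquad\EE\sup_I\Big(\frac{h|P|}{\sqrt\omega}\Big)^4\le C\ep^{2/3},\qquad\EE\,\Theta^4\le C,\qquad\EE\,\zeta_1^4\le CK^{-3/2},
\]
where $\Theta=1+\sup_Ih|P_0|/\omega$ and $\zeta_1=\sup_{[x_-,-x_K]}h|P_0|/\omega$. Write $\xi=P'+\omega P$ and integrate by parts. For all subintervals $I'\subset I$, all entries $\xi$ and all $\phi$, this gives
\begin{equation}\label{dual}
\Big|h\int_{I'}\xi\phi\Big|\le\zeta_2\|\phi\|_*,\qquad\text{with }\ \limsup_{\ep\to0}\EE\zeta_2^2\le C\sqrt\delta .
\end{equation}
In the same way, $|h\int_{x_-}^{-x_K}\xi_0|\phi|^2|\le C\zeta_1\|\phi\|_*^2$. These bounds hold pathwise, so $\phi$ may be random.

Finally, let $\Phi'=h\xi_2\Phi$ with $\Phi(x_-)$ the identity. This is a system \eqref{amp} with $H=H_1$ and $n-1$ modes, none of them turning. By \eqref{tight}, the maximal distance $\zeta_3$ of $\Phi$ from the identity on $I$ tends to zero in probability, as $\ep\to0$ and then $\delta\to0$.

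\smallskip\noindent\emph{Step 3: the interval $[-x_K,x_K]$.}
Take the scattering solution of $I$ with unit amplitude incoming from the left in mode $j$. By unitarity, $|\bc|^2+\omega|u_n|^2+|v_n|^2/\omega\le C$ at both ends of $I$. Put
\[
\mathcal Z=\big(\ep^{1/6}u_n,\ \ep^{-1/6}(v_n-hP_0u_n),\ \bc\big).
\]
The subtraction removes the term $h\xi_0u_n$ from \eqref{near}. On $[-x_K,x_K]$ we are left with $|\mathcal Z'|\le C_K\Theta^2\ep^{1/3}m|\mathcal Z|$. By Gronwall's inequality,
\[
|u_nv_n|(-x_K)+\int_{-x_K}^{x_K}\big(|v_n|^2+\omega^2|u_n|^2\big)dx\le\Theta_K^2,\qquad\Theta_K:=C_Ke^{C_K\Theta^2}\ge1 .
\]
For fixed $K$, the variable $\Theta_K$ is bounded in probability, uniformly in $\ep$ and $\delta$.

\smallskip\noindent\emph{Step 4: the energy estimate.}
Let $\mathcal E^2=\int_I(|v_n|^2+\omega^2|u_n|^2)$ and $\cM=\mathcal E+\sup_I|\bc|$. With $L^2$ norms on $I$, we have $\|u_n\|\le\ep^{-1/3}\cM$. For small $\ep$ it follows that
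\[
h\|Y\|+\|u_n'-v_n\|\le C\sqrt\delta\,\cM,\qquad\|u_n\|_*\le C\cM,\qquad\sup_I|u_n|\le C\ep^{-1/6}\cM .
\]
The last equation in \eqref{near} then gives $\|u_n\bc'\|\le C(h\ep^{-1/3}+h\ep^{-1/6}\ep^{-1/3})\cM^2$. So $\|\overline{u_n}\bc\|_*\le C\cM^2$.

We integrate the real part of
\[
(\overline{u_n}v_n)'=|v_n|^2-\lambda_n|u_n|^2+h\xi_0|u_n|^2+h\overline{u_n}\xi_1\bc+\overline{(u_n'-v_n)}\,v_n+O(\ep m|Y|^2)
\]
over $[x_-,-x_K]$, where $-\lambda_n\ge c\omega^2$. Steps 2 and 3 yield
\[
\mathcal E^2\le C\Theta_K^2+C(\zeta_1+\zeta_2+\sqrt\delta)\cM^2 .
\]
Next, $(\Phi^{-1}\bc)'=h\Phi^{-1}\xi_3u_n+O(h|v_n|+\ep m|Y|)$ when $\zeta_3\le1/2$. Since $|\Phi'|\le Ch\le C\omega$, we have $\|\Phi^{-1}u_n\|_*\le C\cM$. By \eqref{dual} and the Cauchy--Schwarz inequality,
\[
\sup_I|\bc-\bc(x_-)|\le C(\zeta_2+\zeta_3+\sqrt\delta)\cM .
\]
When $\zeta_1,\zeta_2,\zeta_3$ and $\delta$ are below a fixed constant, these two inequalities give $\cM\le C\Theta_K$. Then $|T_{jj}(x_K)-1|\le C(\zeta_2+\zeta_3+\sqrt\delta)\Theta_K$. The condition on $\zeta_1$ fails with probability at most $CK^{-3/2}$, so
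\[
\limsup_{\delta\to0}\,\limsup_{\ep\to0}\ \EE|T_{jj}(x_K)-1|\le CK^{-3/2}.
\]
We add \eqref{wide} and let $K\to\infty$.
\end{proof}

\section{Summary}\label{s:sum}
We obtained the limit law of the solution of the Helmholtz equation in a random waveguide with simple turning points. No forward scattering approximation is made, and modes may be trapped between turning points. For a given profile, the result covers almost every frequency. Each turning point transmits the lower modes and reflects the turning mode with an independent uniform phase. When the power spectrum is positive, a turning point with $D'=0$ at an inflection or a neck blocks all the modes.

Our treatment of the exceptional frequencies is not complete. When $D'(z_t)=0$ we determine the transmission but not the reflected field. We do not treat a local maximum of the width exactly at cut-off, turning points that are not isolated, or profiles that violate (H3).

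\appendix
\section{The evanescent waves}\label{a:ev}
We prove Lemma \ref{l:red}. Subtract from $p$ the product of $F$, a fundamental solution and a smooth cutoff supported in a small disk around the source. The source becomes $F\varphi$, with $\varphi$ smooth. By Green's formula, $\int\varphi\psi=\psi(0,r_\star)$ for every solution $\psi$ of the homogeneous Helmholtz equation in the disk.

\smallskip\noindent\emph{The equations.}
Away from the source, the weak form of \eqref{helm} is
\[
\iint\Big[v(\partial_x\phi-\mathcal B\phi)+J\big(w^{-2}\partial_yu\,\partial_y\phi-k^2u\phi\big)\Big]dy\,dx=0,
\]
where
\[
Jv=\partial_xu-\mathcal Bu,\qquad\mathcal B=\frac{w'}wB-\frac{\ep D'}{2w}\partial_y .
\]
To \emph{switch off} the perturbation at $x$ means to replace $J,\mathcal B,w$ by $1,0,D$. We do so outside $I^+$, and continue $D$ there by constants. Testing with multiples of $e_j$ gives
\begin{equation}\label{exact}
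u_j'=\langle Jv+\mathcal Bu,e_j\rangle,\qquad v_j'=-\langle v,\mathcal Be_j\rangle+\langle Jw^{-2}\partial_yu,e_j'\rangle-k^2\langle Ju,e_j\rangle .
\end{equation}
Let $Y=(u_j,v_j)_{j\le n}$, and let $\Pi^\perp$ be the projection on the modes $j>n$. Since $J=1+O(\ep)$, the function $v$ is determined at each $x$ by $Y$ and $\nabla u^\perp$. The equation is thus equivalent to
\begin{equation}\label{split}
Y'-A_0Y=\mathcal P_0,\qquad(-\partial_x^2-D^{-2}\partial_y^2-k^2)u^\perp=\Pi^\perp({\rm div}\,\mathcal P_1+\mathcal P_2).
\end{equation}
At each $x$, the terms $\mathcal P_i$ are real linear maps of $(Y,\nabla u^\perp)\in\mathbb C^{2n}\times L^2(0,1)^2$, of norm $O(h)$. Moreover, $\mathcal P_0=hA_1Y+O(\ep|Y|+h\|\nabla u^\perp\|)$.

\smallskip\noindent\emph{Slowly growing solutions.}
Choose $g$ with $\lambda_{n+1}\le-4g^2$. For a layer, take $\delta$ so small that $|\lambda_n|\le g^2/64$. The propagator of $A_0$ is then bounded by $Ce^{(g/8+C\ep)|x-x'|}$. Consider the norms
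\[
\|(Y,u^\perp)\|_{x_0}^2=\int_{\mathbb R}e^{-2g|x-x_0|}\big(|Y|^2+|Y'|^2+\|\nabla u^\perp\|^2\big)dx,
\]
which all define the same space. The first operator in \eqref{split} is invertible in this norm when $Y(x_0)$ is prescribed, by Young's inequality. The second is coercive after conjugation by the weight, so it is invertible by the Lax--Milgram lemma. A Neumann series gives the following fact, uniformly in $x_0$:
\begin{quote}
$(*)$ For any value of $Y(x_0)$, and any forcing terms added to the $\mathcal P_i$ with finite weighted $L^2$ norm, \eqref{split} has a unique solution of finite norm. Its norm is bounded by $C$ times that of the data.
\end{quote}
Call the unforced solutions \emph{slow}. They form a space of dimension $2n$, on which evaluation of $Y$ at any point is an isomorphism. So $\nabla u^\perp(x)=\mathcal V(x)Y(x)$, where $\mathcal V$ is $O(h)$ in $L^2$ on cells, by the second equation in \eqref{split}. Substitution in $\mathcal P_0$ gives a closed real system $Y'=A^\circ Y$, with the properties in statement 1.

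\smallskip\noindent\emph{Normalization of the Wronskian.}
For two slow solutions, the bilinear expression $\langle u,\tilde v\rangle-\langle v,\tilde u\rangle$ is constant in $x$. Write it as $Y^\top\mathsf K(x)\tilde Y$, with $\mathsf K$ real and antisymmetric. The modes $j>n$ contribute $O(\ep)|Y||\tilde Y|$ to its average over a cell. The product $Y^\top\sJ\tilde Y$ varies by the same order on a cell, because $A_0+hA_1$ conserves it. Hence $\mathsf K=\sJ+O(\ep)$, and
\[
\mathsf K'=-A^{\circ\top}\mathsf K-\mathsf KA^\circ=O(\ep)\quad\text{in $L^2$ on cells}.
\]
The power series $Q=(\sJ^{-1}\mathsf K)^{1/2}=I+O(\ep)$ satisfies $Q^\top\sJ Q=\mathsf K$. We define \eqref{sys} as the equation for $QY$. It conserves $\sJ$ and has the same $A_0$ and $A_1$.

\smallskip\noindent\emph{Statements 2 and 3.}
Let $\tilde A$ be constructed with the perturbation switched off outside $I'$. Cut off a slow solution of the original system at distance $d$ from $x_0$. It then solves the new system, with forcing of weighted norm at most $Ce^{-gd}e^{gd/4}|Y(x_0)|$. By $(*)$, the slow solutions of the two systems with the same $Y(x_0)$ differ by $O(e^{-3gd/4})|Y(x_0)|$ near $x_0$. The same bound passes to $A^\circ$, $\mathsf K$, $\mathsf K'$ and $A$.

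For statement 3, cut off the solution of \eqref{helm} in the two end cells of $I^+$, and let $x_0$ be the midpoint. By $(*)$, it differs from a slow solution by $Ce^{-g|I^+|/2}\un$ in the weighted norm. Within distance one of $I$, this gives the local error $Ce^{-g\ell}\un$.

\smallskip\noindent\emph{Statement 4.}
The same cutoff reduces the problem to a solution of finite norm, forced by $F\varphi$. The forced solution with $Y(x_0)=0$ has norm at most $C|F|e^{-g|x_0|}$. So $\nabla u^\perp-\mathcal VY$ obeys this bound on the cell at $x_0$, and $Y'=A^\circ Y+\mathcal F$. Here $\mathcal F$ is the direct forcing of the $v_j$, plus a term $O(h|F|e^{-g|x|})$ in $L^2$ on cells. If $M$ is the propagator of $A^\circ$, the required solutions are
\[
Y_\pm(x)=Q(x)M(x,0)\Big[Y(0)+\int_0^{\pm\infty}M(0,x')\mathcal F(x')\,dx'\Big].
\]
Up to $O(h|F|)$, the jumps of $a_j$ and $b_j$ equal
\[
\pm\frac{F}{2i\sqrt{D\beta_j}}\iint\varphi\,e_j(r/D+1/2)\,e^{\mp i\beta_jx}\,dr\,dx=\pm s_j,
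\]
by the reproducing property of $\varphi$. \qed

\section{Derivation of the phase drift}\label{a:drift}
We compute the drift left open in the proof of Lemma \ref{l:reg}. The resulting formula is a version of the classical dispersion correction for rough walls \cite{BF}.

In amplitude variables, the normalization $Q$ changes the matrix of the system by an exact derivative of an $O(\ep)$ matrix, plus $O(h\ep)$ in $L^2$ on cells. This does not affect the weak limit, so we may use $A^\circ$. Freeze $D$ at $D(z)$ in the Neumann series that gives $(*)$. Away from $\pm Z$ and up to $O(h)$ in $L^2$ on cells, the second order part of $A^\circ$ is then a stationary process whose mean is continuous in $z$. Its terms in $D'$, $\varkappa$ and $ff'$ do not couple a mode to itself, because $\partial_y$ and $B$ are antisymmetric and $r$ is odd about the axis.

Apply the limit generator to the $(a_j,a_j)$ entry of the propagator, at the identity. The Stratonovich noise contributes a real number. So the required drift is the imaginary part of the mean second order growth rate of $a_j$, in the straight waveguide of width $D(z)$.

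By the spectral representation of $f$, it suffices to compute this rate for $f=e^{i\eta x}$, paired with its conjugate. Let $\xi=\beta_j+\eta$. The first order response to the wave $e^{i\beta_jx}e_j$ is
\[
u_l=c_le^{i\xi x},\qquad v_l=i(\xi c_l-\eta B_{lj})e^{i\xi x},\qquad c_l=\frac{(\xi^2-\beta_j^2)B_{lj}+2\mu_j^2\delta_{lj}}{\xi^2-\lambda_l}.
\]
For $l>n$ this is the bounded solution. For $l\le n$, the integral over $s>0$ in $\mathcal Q_x$ prescribes $\xi-i0$ at the poles. Insert the response in \eqref{exact}, with $w^{-2}=D^{-2}(1-2hf+3\ep f^2+\cdots)$. The growth rate of $\beta_ju_j-iv_j$ is $i\ep\Sigma/(2\beta_j)$, where
\[
\Sigma=\sum_{l\ge1}\frac{\big[(\xi^2-\beta_j^2)B_{lj}+2\mu_j^2\delta_{lj}\big]^2}{\xi^2-\lambda_l}-\eta^2\|Be_j\|^2-3\mu_j^2 .
\]
With $\gamma^2=k^2-\xi^2$, the terms of the sum are
\[
(\xi^2-\beta_j^2)B_{lj}^2+4\mu_j^2\Big[\frac{\gamma^2}{\mu_l^2-\gamma^2}-\frac{j^2}{l^2-j^2}\Big]\quad(l\ne j),\qquad
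4\mu_j^2\Big[1+\frac{\gamma^2}{\mu_j^2-\gamma^2}\Big]\quad(l=j).
\]
We have $\sum_{l\ne j}j^2/(l^2-j^2)=3/4$ and $\sum_l\gamma^2/(\mu_l^2-\gamma^2)=(1-D\gamma\cot D\gamma)/2$. Therefore
\[
\Sigma=2\beta_j\eta\|Be_j\|^2-2\mu_j^2D\gamma\cot(D\gamma).
\]
We integrate against the spectral measure $\sigma^2\hat\cR(\eta)\,d\eta/(8\pi)$ of $f$, which has a finite second moment. The first term is odd in $\eta$ and drops out. The residues at the poles contribute only to the real part of the rate. The principal value gives \eqref{kappa}.

\end{document}
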